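\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\OST}{\mathrm{OST}}
\newcommand{\dt}{d_{\mathrm{TV}}}
\newcommand{\ds}{d_{\mathrm{Sep}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ind}{\mathbf{1}}

\title{A Short Proof of Cutoff for the\\ One-sided Transposition Shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bate, Connor and Matheau-Raven proved that the one-sided transposition shuffle has a total variation cutoff at time $n\log n$. We give a self-contained proof of their theorem, with better constants, in about one page. The upper bound holds because the steps of the Fisher--Yates shuffle commute in distribution. The lower bound is Chebyshev's inequality for the number of untouched cards. No eigenvalues or representations are used. In a separate section the same commutation is used to go further: the transition takes place at time $n\log n-n\log\log n$, in a window of order $n$, with a Gumbel profile in both total variation and separation distance.
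\end{abstract}

\section*{Introduction}

Number the positions in a deck of $n$ cards by $[n]=\{1,\dots,n\}$, starting from the bottom. At each step of a transposition shuffle the right and left hands select one position each and exchange the cards they find. When the two choices are uniform and independent, the deck mixes abruptly after $(n/2)\log n$ steps, as Diaconis and Shahshahani \cite{DS} showed. In the \emph{one-sided transposition shuffle} the left hand may not reach above the right hand. This shuffle was introduced by Bate, Connor and Matheau-Raven \cite{BCM}, and its cutoff at time $n\log n$ is the main result of that paper and of Matheau-Raven's thesis \cite{MR}.

The original upper bound finds every eigenvalue by lifting eigenvectors between Specht modules, and then estimates an $\ell^2$ sum over Young tableaux. Nestoridi, Peng and Wong \cite{NPW} extend this method to one-sided $k$-transpositions. Arfaee and Nestoridi \cite{AN} show, for a related family of shuffles, that Jucys--Murphy elements give the spectrum more directly, although the $\ell^2$ sum must still be estimated.

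The closest work to ours, and the simplest earlier upper bound that we know of, is \cite[Section 3.7]{MR}. It shows that the deck is uniform once the right hand has visited every position. The argument is an induction over time on the law of the card in position $j$ given all the cards above it, with a separate case for each kind of transposition. Deng and Tan \cite{DT} carry out the same induction on the generalised symmetric group. For the lower bound, \cite{BCM,MR} look for fixed points near the top of the deck. They dominate the number of touched cards by a counting process with jumps of sizes one and two, and then compare its holding times with modified geometric variables.

We keep the stopping time and the test event from these works, and replace both arguments. The induction gives way to two classical identities for the elements studied by Jucys \cite{J} and Murphy \cite{M}, each proved below in two sentences. The counting process gives way to a single covariance inequality.

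\section{Main Results}

\begin{defn}
Let $(L^r,R^r)$, $r\ge1$, be independent pairs, where $R^r$ is uniform on $[n]$ and, given $R^r$, the position $L^r$ is uniform on $[R^r]$. The \emph{one-sided transposition shuffle} is the walk on $S_n$ given by
\[
X^0=e,\qquad X^r=(L^r\,R^r)\,X^{r-1},
\]
where $(j\,j)=e$. The law of $X^t$ is denoted $\OST_n^t$.
\end{defn}

Let $\pi_n$ be the uniform distribution on $S_n$. The total variation and separation distances are
\[
\dt(t)=\max_{F\subseteq S_n}\bigl|\OST_n^t(F)-\pi_n(F)\bigr|,\qquad
\ds(t)=\max_{\sigma\in S_n}\Bigl(1-\frac{\OST_n^t(\sigma)}{\pi_n(\sigma)}\Bigr).
\]
Summing $\pi_n(\sigma)-\OST_n^t(\sigma)\le\ds(t)\pi_n(\sigma)$ over any set shows that $\dt(t)\le\ds(t)$. Non-integer times are rounded down. Our aim is the following theorem, which is \cite[Theorem 3.1.2]{MR}.

\begin{thm}[Bate, Connor and Matheau-Raven]\label{thm:cutoff}
For every $c_1>0$ and $c_2>2$,
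\begin{align}
\limsup_{n\to\infty}\ \dt(n\log n+c_1n)&\le\sqrt2\,e^{-c_1},\label{eq:UB}\\
\liminf_{n\to\infty}\ \dt(n\log n-n\log\log n-c_2n)&\ge1-\frac{\pi^2}{6(c_2-2)^2}.\label{eq:LB}
\end{align}
In particular there is a total variation cutoff at time $n\log n$, with window $n\log\log n$.
\end{thm}

We obtain $e^{-c_1}$ in \eqref{eq:UB}, as in \cite[Section 3.7]{MR}, and $1-e^{1-c_2}$ in \eqref{eq:LB}. With more work, the method also closes the gap between the two times in Theorem~\ref{thm:cutoff}. The next result answers the case $k=1$ of a question in \cite[Section 1]{NPW}, and to our knowledge it is new.

\begin{thm}\label{thm:profile}
Fix $c\in\mathbb R$ and let $t=\lfloor n\log n-n\log\log n+cn\rfloor$. Then
\[
\lim_{n\to\infty}\dt(t)=\lim_{n\to\infty}\ds(t)=1-\exp(-e^{-c}).
\]
\end{thm}

Section~\ref{sec:upper} proves the upper limit in Theorem~\ref{thm:cutoff} and Section~\ref{sec:lower} proves the lower limit. These two sections are the whole proof. Section~\ref{sec:profile} is needed only for Theorem~\ref{thm:profile}.

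\section{Upper Bound for the One-sided Transposition Shuffle}\label{sec:upper}

We write a distribution $\mu$ on $S_n$ as the formal sum $\sum_\sigma\mu(\sigma)\sigma$, so that $\mu\nu$ is the law of a product of independent permutations with laws $\mu$ and $\nu$. Regard $S_j$ as the subgroup of $S_n$ fixing every position above $j$. A step in which the right hand chooses $j$ has law
\[
Q_j=\frac1j\sum_{i=1}^{j}(i\,j).
\]
The following classical lemma (see \cite{J,M}) says that the steps of the Fisher--Yates shuffle may be performed in any order.

\begin{lemma}\label{lem:commute}
The distributions $Q_1,\dots,Q_n$ commute, and their product is $\pi_n$.
\end{lemma}

\begin{proof}
Conjugation by $\sigma\in S_{j-1}$ sends $(i\,j)$ to $(\sigma(i)\,j)$, so it only permutes the terms of $Q_j$. Hence $Q_j$ commutes with every element of $S_{j-1}$, and so with $Q_1,\dots,Q_{j-1}$.

The cosets $(i\,j)S_{j-1}=\{\sigma\in S_j:\sigma(j)=i\}$, for $i\in[j]$, partition $S_j$. Hence $Q_j\pi_{j-1}=\pi_j$, and starting from $Q_1=\pi_1$ we get $Q_n\cdots Q_1=\pi_n$.
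\end{proof}

\subsection*{Proof of the Upper Limit in Theorem \ref{thm:cutoff}}

Given $R^1,\dots,R^t$, the choices of the left hand are independent, so $X^t$ has law $Q_{R^t}\cdots Q_{R^1}$. Let $C$ be the event that $\{R^1,\dots,R^t\}=[n]$. On $C$, Lemma~\ref{lem:commute} lets us rearrange this product as
\[
\nu\,Q_n\cdots Q_1=\nu\pi_n=\pi_n,
\]
where the distribution $\nu$ collects the leftover factors. Thus $\OST_n^t(\sigma)\ge\PP(C)\pi_n(\sigma)$ for every $\sigma$, and a union bound gives
\[
\dt(t)\le\ds(t)\le1-\PP(C)\le n(1-1/n)^t.
\]
At $t=\lfloor n\log n+c_1n\rfloor$ the right side tends to $e^{-c_1}$, which proves \eqref{eq:UB}.\qed

\section{Lower Bound for the One-sided Transposition Shuffle}\label{sec:lower}

Say that a step \emph{touches} a position if either hand chooses it. One step touches $i$ with probability
\[
p_i=\frac1n\Bigl(1+\sum_{k=i+1}^n\frac1k\Bigr),
\]
and it touches both of $i<j$ with probability $1/(nj)$. Since $1/n\le1/k\le1/i$ in this sum,
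\begin{equation}\label{eq:p}
\frac1n\Bigl(1+\frac{n-i}{n}\Bigr)\le p_i\le\frac1i.
\end{equation}
For an integer $1\le m\le n/2$, let $V$ consist of the top $m$ positions, and let $W$ count the positions in $V$ that are untouched after $t$ steps. If $W>0$ then $X^t$ has a fixed point in $V$. A uniform permutation has such a fixed point with probability at most $m/n$, so
\begin{equation}\label{eq:test}
\dt(t)\ge\PP(W>0)-m/n.
\end{equation}
We estimate this probability by the usual second moment method for coupon collecting (compare \cite[Chapter 7]{LPW}).

\begin{lemma}\label{lem:var}
$\Var[W]\le\E[W]$.
\end{lemma}

\begin{proof}
Take $i<j$ in $V$ and put $u=(n-j)/n\le1/2$. By \eqref{eq:p},
\[
p_ip_j\ge p_j^2\ge\frac{1+2u}{n^2}\ge\frac1{n^2(1-u)}=\frac1{nj}.
\]
So $i$ and $j$ are both untouched with probability $(1-p_i-p_j+\frac1{nj})^t\le(1-p_i)^t(1-p_j)^t$. Thus $W$ is a sum of indicators with non-positive covariances.
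\end{proof}

\subsection*{Proof of the Lower Limit in Theorem \ref{thm:cutoff}}

Lemma~\ref{lem:var} and Chebyshev's inequality give $\PP(W=0)\le1/\E[W]$. By \eqref{eq:p} we have $p_i\le1/(n-m)$ on $V$, so \eqref{eq:test} yields
\[
\dt(t)\ge1-\frac mn-\frac1m\Bigl(1-\frac1{n-m}\Bigr)^{-t}.
\]
Take $m=\lfloor n/\log n\rfloor$ and $t=\lfloor n\log n-n\log\log n-c_2n\rfloor$. Then
\[
-t\log\Bigl(1-\frac1{n-m}\Bigr)=\frac tn+\frac{tm}{n(n-m)}+o(1)=\log m-c_2+1+o(1),
\]
so $\liminf\dt(t)\ge1-e^{1-c_2}$. This implies \eqref{eq:LB}, because $e^{c_2-1}\ge\frac e2(c_2-2)^2>(c_2-2)^2$ for $c_2>2$. The proof of Theorem~\ref{thm:cutoff} is complete.\qed

\section{Limit Profile for the One-sided Transposition Shuffle}\label{sec:profile}

Section~\ref{sec:upper} waits for the right hand to visit every position. We now show that a visit from either hand is almost always enough. Lemma~\ref{lem:commute} allows us to sort the steps, and to the sorted shuffle we apply a version of Broder's marking scheme for random transpositions (see \cite[Chapter 4B]{D}). Untouched cards are also the last obstruction to mixing for random and star transpositions, by work of Jain and Sawhney \cite{JS} and of Jain and Nestoridi \cite{JN}; those proofs use spectral estimates.

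Throughout this section $t$ is as in Theorem~\ref{thm:profile} and $\lambda=t/n$, so that $ne^{-\lambda}/\lambda\to e^{-c}$. We define $V$ and $W$ as in Section~\ref{sec:lower}, now with $m=\lfloor n/\sqrt{\log n}\rfloor$. Let $q_s=(1-p_s)^t$ be the probability that position $s$ is untouched.

\subsection{Untouched Positions}

\begin{lemma}\label{lem:poisson}
The variable $W$ converges in distribution, with all its moments, to a Poisson variable of mean $e^{-c}$. Moreover $\sum_{s=1}^n(n/s)^4q_s\to e^{-c}$.
\end{lemma}

\begin{proof}
Uniformly over $s\in V$ we have $np_s=1+\log(n/s)+O(1/n)$, and so $q_s\sim e^{-\lambda}(s/n)^\lambda$. Since $\lambda m/n\to\infty$, comparison with an integral gives
\[
\sum_{s\in V}q_s\sim\frac{ne^{-\lambda}}{\lambda+1}\to e^{-c}.
\]
Fix $r\ge1$. One step touches a given $r$-element set $I\subseteq V$ with probability $\sum_{s\in I}p_s+O(n^{-2})$. Hence all of $I$ is untouched with probability $(1+O(t/n^2))\prod_{s\in I}q_s$, uniformly in $I$. As $\max_sq_s\to0$, the $r$th factorial moment of $W$ tends to $e^{-rc}$. The first claim follows by the method of moments.

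On $V$ the factor $(n/s)^4$ tends uniformly to $1$. For the other positions we use $q_s\le e^{-tp_s}\le e^{-\lambda}\bigl(\frac{s+1}{n+1}\bigr)^\lambda$ and $\frac ns\le2\,\frac{n+1}{s+1}$. For large $n$ these give
\[
\sum_{s\le n-m}(n/s)^4q_s\le16\,ne^{-\lambda}\Bigl(1-\frac m{n+1}\Bigr)^{\lambda-4}
=O\bigl(e^{-\frac12\sqrt{\log n}}\log n\bigr)\to0.\qedhere
\]
\end{proof}

\subsection{Marking the Sorted Shuffle}

Rearrange the $t$ pairs $(L^r,R^r)$ so that the right hand's position never decreases, keeping ties in their original order. Let $N_k$ be the number of steps with the right hand at $k$, and call these steps \emph{stage $k$}. Given $N=(N_1,\dots,N_n)$, the choices of the left hand are independent, and those in stage $k$ are uniform on $[k]$. The sorted shuffle therefore has conditional law $Q_n^{N_n}\cdots Q_1^{N_1}$. By Lemma~\ref{lem:commute} its unconditional law is $\OST_n^t$. Sorting does not change $W$.

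During the sorted shuffle we maintain a set $A$ of \emph{marked} positions, which starts empty. When the left hand chooses $\ell$ in stage $k$, we update $A$ as follows:
\begin{enumerate}
\item[(i)] if $\ell\in A\cup\{k\}$, replace $A$ by $A\cup\{k\}$;
\item[(ii)] otherwise, replace $A$ by its image under $(\ell\,k)$.
\end{enumerate}
The size of $A$ never decreases, and $A\subseteq[k]$ until stage $k$ ends. Let $D_k$ be the value of $k-|A|$ at the end of stage $k$, with $D_0=0$. An untouched position is never marked, so $D_n\ge W$.

\begin{lemma}\label{lem:mark}
$\ds(t)\le\PP(D_n>0)$.
\end{lemma}

\begin{proof}
Let $\pi_A$ be the uniform distribution on the permutations that fix everything outside $A$. Reveal $N$ at the start. At each step reveal which rule was used, and reveal $\ell$ only if it was rule (ii). This information determines $A$. We claim that, conditional on it, the deck has law $\pi_A\sigma$ for some known permutation $\sigma$.

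This holds initially, and given $N$ each new choice $\ell$ is independent of the past. Rule (ii) preserves the claim because $(\ell\,k)\pi_A\sigma=\pi_{(\ell\,k)A}(\ell\,k)\sigma$. Under rule (i), $\ell$ is uniform on $A\cup\{k\}$ and independent of the deck, and the average of $(\ell\,k)\pi_A$ over these $\ell$ is $\pi_{A\cup\{k\}}$. Indeed, if $k\in A$ then every term equals $\pi_A$, and if $k\notin A$ this is the coset identity from Lemma~\ref{lem:commute}.

When $D_n=0$ we finish with $A=[n]$, and the conditional law is $\pi_n$. Hence $\OST_n^t\ge\PP(D_n=0)\,\pi_n$ pointwise.
\end{proof}

Let $\mathcal F_k$ be generated by $N$ and the first $k$ stages, and put $Z_k=\ind[N_k=0]$.

\begin{lemma}\label{lem:drift}
For every $k\in[n]$,
\begin{equation}\label{eq:crude}
\E[D_k\mid\mathcal F_{k-1}]\le(1+1/k)D_{k-1}+Z_k.
\end{equation}
For $k\ge2$, on the event $\{N_k^2D_{k-1}\le k\}$ we also have
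\begin{equation}\label{eq:fine}
\E[D_k\mid\mathcal F_{k-1}]\le(1-1/k)^{N_k-4}D_{k-1}+Z_k.
\end{equation}
\end{lemma}

\begin{proof}
Condition on $\mathcal F_{k-1}$. Let $B$ be the set of unmarked positions in $[k-1]$ at the start of stage $k$, and put $b=|B|/k=D_{k-1}/k$. If $|A|$ grows by $g$ during the stage, then
\[
D_k-D_{k-1}=1-g\le\ind[g=0]-\ind[g\ge2].
\]
The set $A$ is unchanged until the left hand first chooses outside $B$, and that choice marks $k$. So $\PP(g=0)=b^{N_k}\le Z_k+b$, with $0^0=1$. This proves \eqref{eq:crude}.

Now suppose that exactly one choice in the stage lies in $B$, and that it is neither the first nor the last. The first step marks $k$, the choice in $B$ moves this mark into $B$, and the following step marks $k$ again. Hence, if $N_k^2b\le1$,
\[
\PP(g\ge2)\ge\max(N_k-2,0)\,b\,(1-b)^{N_k-1}\ge(N_k-2)b-N_k^2b^2\ge(N_k-3)b.
\]
The conditional mean of $D_k$ is then at most $(1-(N_k-4)/k)D_{k-1}+Z_k$. Finally, $1-a/k\le(1-1/k)^a$ for every integer $a$, which gives \eqref{eq:fine}.
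\end{proof}

\subsection*{Proof of Theorem \ref{thm:profile}}

By \eqref{eq:test} and Lemma~\ref{lem:mark},
\[
\PP(W>0)-m/n\le\dt(t)\le\ds(t)\le\PP(D_n>0).
\]
Lemma~\ref{lem:poisson} gives $\PP(W>0)\to1-\exp(-e^{-c})$, so it is enough to show that $\PP(D_n\ne W)\to0$.

Let $G_k\in\mathcal F_{k-1}$ be the event that $N_j^2D_{j-1}\le j$ for all $j\le k$. We first check that $\PP(G_n)\to1$. By \eqref{eq:crude},
\[
M_k=\frac{D_k}{k+1}+\sum_{s=k+1}^n\frac{Z_s}{s+1},\qquad0\le k\le n,
\]
is a non-negative supermartingale, and $\E[M_0]\le e^{-\lambda}\log(n+1)=O((\log n)^2/n)$. The maximal inequality gives $\PP(\max_kM_k>n^{-1/2})\le n^{1/2}\,\E[M_0]\to0$. Also $\E[2^{N_k}]=(1+1/n)^t\le e^\lambda$, so $\PP(\max_kN_k>n^{1/4})\le ne^\lambda2^{-n^{1/4}}\to0$. Outside these two events $N_k^2D_{k-1}/k\le N_k^2M_{k-1}\le1$ for all $k$, so $G_n$ holds.

Next put $x_k=\E[D_k\ind_{G_k}\mid N]$. Lemma~\ref{lem:drift} gives $x_1\le Z_1$ and $x_k\le(1-1/k)^{N_k-4}x_{k-1}+Z_k$ for $k\ge2$. Iterating, and using $\prod_{k=s+1}^n(1-1/k)=s/n$, we find
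\[
x_n\le\sum_{s=1}^n(n/s)^4\,Z_s\prod_{k=s+1}^n(1-1/k)^{N_k}.
\]
Here $Z_s\prod_{k>s}(1-1/k)^{N_k}$ is exactly the conditional probability, given $N$, that $s$ is untouched. Taking expectations and applying Lemma~\ref{lem:poisson},
\[
\E[D_n\ind_{G_n}]\le\sum_{s=1}^n(n/s)^4q_s=\E[W]+o(1).
\]
Since $D_n-W$ is a non-negative integer,
\[
\PP(D_n\ne W)\le\PP(G_n^c)+\E[(D_n-W)\ind_{G_n}]\le\PP(G_n^c)+\E[W\ind_{G_n^c}]+o(1).
\]
The right side tends to zero by the Cauchy--Schwarz inequality, because $\E[W^2]$ is bounded.\qed

\section{Further Work}

Lemmas~\ref{lem:commute}, \ref{lem:mark} and \ref{lem:drift} make no use of the law of the right hand. They therefore apply to the biased shuffles of \cite{BCM,MR}, in which the right hand chooses $j$ with probability proportional to $j^\alpha$. For $\alpha>0$, Matheau-Raven conjectures that these shuffles have a separation cutoff at the same time as their total variation cutoff \cite[Section 3.7]{MR}. We do not prove this. The right hand then misses most of the lowest positions, so the event $G_n$ is no longer likely, and the early growth of the marked set would need its own estimate.

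\end{document}
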